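\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\rank}{rank}
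\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Low trank Approximation and Kronecker Product Regression\\ with Arbitrarily Many Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle
\begin{abstract}
We study the approximation of a matrix by a short sum of $q$-fold Kronecker products, which is the same as low CP rank approximation of a tensor of order $q$. Formally, given $A\in(\R^n)^{\otimes q}$, an integer $k$ and $\eps>0$, we seek a tensor $B$ of small rank with
\[
\|A-B\|_F^2\;\le\;\inf_{\rank(T)\le k}\|A-T\|_F^2+\eps\|A\|_F^2 .
\]
Diao, Jayaram, Song, Sun, and Woodruff (NeurIPS, 2019) treated two factors. For general $q$, Song, Woodruff, and Zhong (SODA, 2019) achieve the stronger relative error guarantee, but with $O((k/\eps)^{q-1})$ terms, or with $k$ terms in time exponential in $q$ and $k$. Even for additive error, the previous algorithms for arbitrary inputs have a rank or a running time that is exponential in $q$ or in a power of $k/\eps$.

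We remove both exponentials. Our algorithm outputs
\[
K=(k/\eps)^{O(\log(k/\eps))}
\]
real rank-one terms, a number that depends on neither $q$ nor $n$, in time $O(q^2\nnz(A))+n\poly(q)K$. When $A$ is given implicitly, as a sum of $\rho$ Kronecker products or a tensor train of bond dimension $\rho$, the algorithm is deterministic and takes time $qn\rho^3K$. We assume nothing about $A$, and the competing tensor may have nearly parallel components with arbitrarily large coefficients. As an application, we compete with the best rank-$k$ solution of a least squares Kronecker product regression problem in time polynomial in the sum, rather than the product, of the dimensions of the factors. The main tool is an efficient regularity lemma for tensors of unbounded order.
\end{abstract}
\thispagestyle{empty}
\end{titlepage}

\tableofcontents
\newpage

\section{Introduction}

The \emph{trank} of an $m^q\times m^q$ matrix is the least number of terms needed to write it as a sum $\sum_j U_{j,1}\otimes\cdots\otimes U_{j,q}$ of Kronecker products of $m\times m$ matrices. In low trank approximation one looks for a nearby matrix of small trank. Merging the $t$-th row index with the $t$-th column index, for each $t$, turns the matrix into a tensor $A\in(\R^n)^{\otimes q}$ with $n=m^2$. This preserves the Frobenius norm and turns trank into tensor (CP) rank. We therefore use the language of tensors, and the benchmark is
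\[
\OPT_k=\inf\{\|A-T\|_F:\ T\in(\R^n)^{\otimes q},\ \rank(T)\le k\}.
\]
A sum of $k$ terms takes $qnk$ numbers to store instead of $n^q$. This is why such sums are a standard representation for operators and functions of many variables \cite{vl00,bm05}, and the saving is greatest when $q$ is large.

Diao, Jayaram, Song, Sun, and Woodruff \cite{djssw19} pose the problem for $q$ factors and solve it for $q=2$, where it is ordinary low rank approximation of a rearranged matrix. For $q\ge3$ the problem is NP-hard already for $k=1$ \cite{hl13}. Moreover the infimum need not be attained, because nearly parallel components can diverge while their sum converges \cite{dsl08}. It is thus natural to allow more than $k$ terms in the output. Song, Woodruff, and Zhong \cite{swz19} use sketching to obtain error $(1+\eps)\OPT_k$ with $O((k/\eps)^{q-1})$ terms. They also obtain $k$ terms, up to an arbitrarily small additive error, in time exponential in $qk^2/\eps$. Mahankali, Woodruff, and Zhang \cite{mwz24} achieve a polynomial dependence on $q$ by returning a tensor train, whose expansion into rank-one terms is again exponentially long.

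Additive error $\eps\|A\|_F^2$ has been studied as well. The algorithms of \cite{fkkv05,bcv14} are designed for small order and take time exponential in a power of $1/\eps$ or of $k$, and \cite{bcv14} also assumes bounded components. For large $q$ and $k=1$, the problem is a classical form of finding the closest product state, for which Bakshi et al.\ \cite{bbk25} give a quantum algorithm with running time $q^{\poly(1/\eps)}$. Recent papers make this fixed-parameter tractable \cite{bhn26} and treat related problems on nuclear norms and tensor networks \cite{bm26,cc26}. Those running times are polynomial once the accuracy and the rank are fixed. To our knowledge, no previous algorithm for arbitrary $A$ has both rank and running time subexponential in $q$ and in every power of $k/\eps$. The question we address is whether such an algorithm exists.

\paragraph{Kronecker Product Regression.}
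The same obstacle appears in the problem $\min_x\|(A_1\otimes\cdots\otimes A_q)x-b\|_2$, where $A_i\in\R^{n_i\times d_i}$. The algorithms of \cite{djssw19} and their improvements \cite{mmwy22,ffg22} avoid the $\prod_in_i$ rows of the design matrix. They still write down $x$, which has $\prod_id_i\ge2^q$ coordinates when all $d_i\ge 2$. With many factors one has to keep $x$ as a short sum of Kronecker products, and the task is then to compete with the best solution of that form.

\subsection{Our Contributions}

Our main result is an algorithm whose output rank is independent of the number of factors. Throughout the paper $0<\eps<1/2$, and $K$ denotes a quantity of the form
\[
K=(k/\eps)^{O(\log(k/\eps))},
\]
where the constant is absolute and may change between occurrences.

\begin{theorem}[Restatement of Theorems \ref{thm:tt} and \ref{thm:sparse}, low trank approximation]\label{thm:intro}
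Let $A\in(\R^n)^{\otimes q}$ and $k\ge1$. One can compute at most $K$ real rank-one tensors whose sum $B$ satisfies
\[
\|A-B\|_F^2\le\OPT_k^2+\eps\|A\|_F^2
\]
\begin{enumerate}
\item deterministically in time $qn\rho^3K$, if $A$ is given as a tensor train of bond dimension $\rho$;
\item with probability $9/10$ in time $O(q^2\nnz(A))+n\poly(q)K$, if $A$ is given by its non-zero entries.
\end{enumerate}
\end{theorem}

Thus the exponent $q-1$ in the rank bound of \cite{swz19} is replaced by $O(\log(k/\eps))$. The first part covers any input that is a sum of $\rho$ Kronecker products, and its running time is linear in $q$ and in $n$. The second part reads $A$ only through a linear sketch, so it also works in one pass over a stream of updates.

\begin{theorem}[Restatement of Theorem \ref{thm:reg}, Kronecker product regression]
Let $\mathcal A=A_1\otimes\cdots\otimes A_q$ with $A_i\in\R^{n_i\times d_i}$, and let $b\in\R^{n_1\cdots n_q}$. In time $O(q^2\nnz(b))+K\poly(q)\sum_in_id_i^2$ one can compute $\wh x$, as a sum of at most $K$ Kronecker products of vectors, such that with probability $9/10$
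\[
\|\mathcal A\wh x-b\|_2^2\le\inf_{\rank(x)\le k}\|\mathcal Ax-b\|_2^2+\eps\|b\|_2^2 .
\]
\end{theorem}

The error in both theorems is additive, which is weaker than the guarantee of \cite{swz19}. Theorem \ref{thm:intro} gives relative error $1+\eps$, still with quasi-polynomial rank and time, whenever $\|A\|_F/\OPT_k$ is at most quasi-polynomial. More generally, it improves any quasi-polynomial approximation factor to $1+\eps$ (Corollary \ref{cor:rel}). We do not obtain relative error for inputs that are exponentially close to rank $k$, and we do not know whether $K$ can be made polynomial. The constants in the exponent are large and have not been optimized.

Our main technical contribution is a regularity lemma (Theorem \ref{thm:regularity}). It splits any tensor into a part of approximately low rank and a part that is nearly orthogonal to every tensor of rank $k$. Decompositions of this kind go back to Frieze and Kannan \cite{fk99}. The usual construction repeatedly subtracts a best rank-one approximation, which is hard to find. We use only singular value decompositions.

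The algorithm contracts the modes one at a time and keeps a tree of partial contractions. Each mode has a \emph{default} branch, along its top singular vector. We scale that branch so that what is left consists of pairs of directions of equal weight, and we resolve each pair using a fixed frame of six vectors in $\C^2$. We measure the error in a fourth moment norm, which controls the correlation with all low rank tensors. In this norm every non-default step contracts the error by a constant factor (Lemma \ref{lem:six}). Paths with more than $O(\log(k/\eps))$ such steps can therefore be dropped.

This alone would leave about $qn$ choices for each non-default step. To remove that dependence, we merge runs of modes that are unlikely to deviate from the default. Two deviations within one run are nearly orthogonal to all low rank tensors, as one sees by cutting the modes at random. Single deviations form a tangent vector to the set of rank-one tensors, which has small approximate rank. A final step converts the complex terms into real ones.

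Several ingredients come from earlier work. The fourth power of our norm is the acceptance probability of the product test \cite{hm13}. The pruned tree resembles the search for large Fourier coefficients in \cite{km93}. A tree of SVDs, without a pruning guarantee of this kind, appears in \cite{blw15}. Making progress by conditioning on measurement outcomes is the idea behind \cite{bh13}, and expansions by the number of deviations from a product vector are used in \cite{bbk25}. Section \ref{sec:round} uses polynomial interpolation as in \cite{bin80}. The sketch in Section \ref{sec:sparse} is a variant of those in \cite{akk20,kvv23,mwz24}.

\section{Preliminaries}

\paragraph{Notation.}
For a set $J$ of modes let $\cH_J=\bigotimes_{t\in J}\C^n$, with $\cH_\emptyset=\C$. From now on $\|\cdot\|$ is the Euclidean or Frobenius norm, and $\|\cdot\|_\op$ is the operator norm. Inner products are conjugate-linear in the first argument. A \emph{product vector} is a tensor $v_1\otimes\cdots\otimes v_q$, and the rank of a real tensor is the least number of real product vectors that sum to it. Modes of unequal size are padded with zeros. We count arithmetic operations on real numbers, and treat square roots, roots of unity and SVDs as exact, at their usual cost.

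For a set $S$ of modes, the \emph{unfolding} $A_{(S)}$ is the matrix whose rows are indexed by the modes in $S$ and whose columns are indexed by the other modes. If $y$ is a vector on an initial interval of the modes of $A$, we write
\[
A[y]=(y^*\otimes I)A,\qquad \Pi_y=yy^*\otimes I .
\]
Then $\Pi_yA=y\otimes A[y]$ and $\langle T,y\otimes F\rangle=\langle T[y],F\rangle$.

Let $\cL_k$ be the class of complex tensors, of any order, all of whose unfoldings have rank at most $k$. It contains every tensor of rank at most $k$. If $T\in\cL_k$ then $T[y]\in\cL_k$, since each unfolding of $T[y]$ is an unfolding of $T$ multiplied by a matrix. By the duality of the nuclear and operator norms,
\begin{equation}\label{eq:dual}
\rank(T_{(S)})\le k\quad\Longrightarrow\quad|\langle T,E\rangle|\le\sqrt k\,\|T\|\,\|E_{(S)}\|_\op .
\end{equation}

\paragraph{Tensor Trains.}
A \emph{tensor train} of bond dimension $\rho$ \cite{ose11} is a representation $A_{c_1,\dots,c_q}=C_1(c_1)\cdots C_q(c_q)$ by matrices with at most $\rho$ rows and columns. A sum of $\rho$ product vectors has this form. After one sweep of QR factorizations, taking time $O(qn\rho^3)$, we may assume that for every $t$ the rows of $C_{t+1}(\cdot)\cdots C_q(\cdot)$ form an orthonormal family of tensors $\phi_{t,1},\phi_{t,2},\dots$ on the modes after $t$.

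\paragraph{Tangent Vectors.}
Fix unit vectors $u_t\in\C^n$ for $t$ in an interval $J$. For a subinterval $J'$, write $u_{J'}=\bigotimes_{t\in J'}u_t$.

\begin{definition}[Tangent vector]\label{def:tangent}
A \emph{tangent vector} on $J=(s,s']$ with base $u_J$ is a tensor
\[
x=\alpha\,u_J+\sum_{t\in J}u_{(s,t)}\otimes h_t\otimes u_{(t,s']},\qquad \alpha\in\C,\quad h_t\perp u_t .
\]
The terms are orthogonal, so $\|x\|^2=|\alpha|^2+\sum_t\|h_t\|^2$. The tangent vectors with $\alpha=0$ form the \emph{one-deviation space} of $J$. We store $x$ as the list of $\alpha$, $u_t$ and $h_t$.
\end{definition}

\paragraph{The Swap Norm.}
For a tensor $E$ define
\[
\|E\|_\sw^4=\E_S\,\tr\big((E_{(S)}E_{(S)}^*)^2\big),
\]
where $S$ is a uniformly random subset of the modes of $E$.

\begin{proposition}\label{prop:swap}
\begin{enumerate}
\item We have $\|E\|_\sw\le\|E\|$, and $|\langle T,E\rangle|\le k^{1/4}\|T\|\,\|E\|_\sw$ for all $T\in\cL_k$.
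\item Let $J$ and $J'$ be disjoint sets of modes. Let $g\in\cH_{J'}$ be a tensor product of independent standard complex Gaussian vectors, and for $E\in\cH_{J'}$ put $\wh E=2^{-|J'|/4}\langle g,E\rangle$. Then $\E|\wh E|^4=\|E\|_\sw^4$. Moreover, for any $x_l\in\cH_J$ and $E_l\in\cH_{J'}$,
\[
\Big\|\sum_lx_l\otimes E_l\Big\|_\sw^4\le\E\Big\|\sum_l\wh E_l\,x_l\Big\|^4 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The quantity inside the expectation is the fourth power of the Schatten $4$-norm of $E_{(S)}$, and that norm is at most $\|E\|$. For some $S$ it is also at most $\|E\|_\sw$. The Schatten $4/3$-norm of $T_{(S)}$ is at most $k^{1/4}\|T\|$, so H\"older's inequality gives the first part.

Let $\mathsf{Sw}_t$ exchange the two copies of mode $t$ in $E\otimes E$. Then $\tr((E_{(S)}E_{(S)}^*)^2)=\langle E\otimes E,\prod_{t\in S}\mathsf{Sw}_t\,(E\otimes E)\rangle$. Averaging over $S$,
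\[
\|E\|_\sw^4=\Big\langle E\otimes E,\ \prod_t\frac{I+\mathsf{Sw}_t}2\,(E\otimes E)\Big\rangle .
\]
A standard complex Gaussian vector $g_t$ satisfies $\E(g_tg_t^*)^{\otimes2}=I+\mathsf{Sw}_t$. Hence the product over $t\in J'$ equals $2^{-|J'|}\,\E(gg^*)^{\otimes2}$, which gives $\E|\wh E|^4=\|E\|_\sw^4$.

Now let $E=\sum_lx_l\otimes E_l$. The operators $(I+\mathsf{Sw}_t)/2$ are commuting orthogonal projections, so omitting those with $t\in J$ can only increase the inner product. What remains is $2^{-|J'|}\,\E\langle E,(I\otimes gg^*)E\rangle^2=\E\|\sum_l\wh E_lx_l\|^4$.
\end{proof}

\paragraph{A Frame of Six Vectors.}
Let $\xi_1,\dots,\xi_6\in\C^2$ be the vectors
\[
\tfrac1{\sqrt3}(1,0),\qquad\tfrac1{\sqrt3}(0,1),\qquad\tfrac1{\sqrt6}(1,\pm1),\qquad\tfrac1{\sqrt6}(1,\pm\ii).
\]
They satisfy $\|\xi_b\|^2=1/3$ and $\sum_b\xi_b\xi_b^*=I$. This already implies the next inequality with $\lambda=1$. The convergence of our algorithm comes from the fact that $\lambda<1$.

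\begin{lemma}\label{lem:six}
Let $\lambda=(80/81)^{3/2}<0.982$. For all $c\in\C^6$,
\[
\Big\|\sum_bc_b\xi_b\Big\|^2\le6\lambda\Big(\frac16\sum_b|c_b|^4\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix a unit vector $z\in\C^2$ and put $s_b=6|\langle z,\xi_b\rangle|^2$. These six numbers are
\[
1\pm(|z_1|^2-|z_2|^2),\qquad1\pm2\re(\bar z_1z_2),\qquad1\pm2\,\mathrm{Im}(\bar z_1z_2).
\]
For uniformly random $b$ we therefore have $s_b\in[0,2]$, $\E s_b=1$ and $\E(s_b-1)^2=1/3$. The second derivative of $s^{2/3}$ is at most $-2/27$ on $(0,2]$, so $s^{2/3}\le1+\frac23(s-1)-\frac1{27}(s-1)^2$ on $[0,2]$. It follows that $\E s_b^{2/3}\le80/81$. By H\"older's inequality,
\[
\Big|\Big\langle z,\sum_bc_b\xi_b\Big\rangle\Big|\le\sqrt6\;\E\big[|c_b|\sqrt{s_b}\big]\le\sqrt6\,\big(\E|c_b|^4\big)^{1/4}(80/81)^{3/4}.
\]
Maximize over $z$ and square.
\end{proof}

\section{Low trank Approximation of Tensor Trains}

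This section proves the deterministic part of our result. The method is given in Algorithm \ref{alg:main}. It calls the splitting procedure of Algorithm \ref{alg:split} and the rounding procedure of Lemma \ref{lem:round}.

\begin{theorem}[Main result, tensor train input]\label{thm:tt}
Let $A\in(\R^n)^{\otimes q}$ be given as a tensor train of bond dimension $\rho$. Algorithm \ref{alg:main} runs in time $qn\rho^3K$ and outputs at most $K$ real product vectors whose sum $B$ satisfies $\|A-B\|^2\le\OPT_k^2+\eps\|A\|^2$.
\end{theorem}

\begin{algorithm}[!ht]
\caption{Our Low trank Approximation Algorithm}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Decompose}{$A,w,\theta$}\Comment{Theorem \ref{thm:regularity}}
\State \textbf{if} $w=0$ or $A=0$ \textbf{then return} the empty list
\State $(y_0,\cC)\gets\textsc{Split}(A,\theta)$\Comment{Lemma \ref{lem:split}}
\State \Return $y_0$ and all $y\otimes z$ with $y\in\cC$ and $z\in\textsc{Decompose}(A[y],w-1,\theta)$
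\EndProcedure
\Procedure{LowTrank}{$A,k,\eps$}\Comment{Theorem \ref{thm:tt}}
\State $\delta\gets\eps/7$, \ $w\gets\lceil200\ln(2k/\delta)\rceil$, \ $\theta\gets\delta^2/(36w^2k)$
\State $\cY\gets\textsc{Decompose}(A,w,\theta)$
\State $M\gets$ the least integer $M\ge w$ with $|\cY|\cdot5\cdot3^w2^{k/2}e^{-M/4}\le\delta$
\State For each $y\in\cY$, either discard $y$ or compute $\wh y$\Comment{Lemma \ref{lem:round}}
\State \Return $B=\re\sum_{y\text{ not discarded}}\langle y,A\rangle\,\wh y$
\EndProcedure
\end{algorithmic}
\end{algorithm}

The analysis rests on the following two statements, which are proved in Sections \ref{sec:regularity}--\ref{sec:round}.

\begin{theorem}[Regularity decomposition]\label{thm:regularity}
Let $A$ be any complex tensor, $k\ge1$ and $0<\delta<1/2$. Put $w=\lceil200\ln(2k/\delta)\rceil$ and $\theta=\delta^2/(36w^2k)$. Then $\cY=\textsc{Decompose}(A,w,\theta)$ consists of at most $(k/\delta)^{O(\log(k/\delta))}$ vectors, each a tensor product of at most $w$ tangent vectors on consecutive intervals. The operator $\Pi=\sum_{y\in\cY}yy^*$ satisfies $\Pi\preceq I$, and
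\[
|\langle T,A-\Pi A\rangle|\le\delta\,\|T\|\,\|A\|\qquad\text{for all }T\in\cL_k .
\]
\end{theorem}

\begin{lemma}[Rounding]\label{lem:round}
Let $y\in(\C^n)^{\otimes q}$ have norm at most $1$ and be a tensor product of at most $w$ tangent vectors on consecutive intervals. Let $M\ge\max\{w,2\}$ be an integer and $\tau=5\cdot3^w2^{k/2}e^{-M/4}$. In time $qnM^{O(w)}$ one can do one of the following:
\begin{enumerate}
\item discard $y$, in which case $|\langle y,T\rangle|\le\tau\|T\|$ for every real $T$ of rank at most $k$;
\item compute a complex linear combination $\wh y$ of at most $(M+1)^w(15M+1)$ real product vectors with $\|y-\wh y\|\le\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:tt}]
\textbf{Proof of Correctness.}
Let $T$ be real of rank at most $k$. Replacing $T$ by its best scalar multiple, we may assume $\|T\|\le\|A\|$. Since $\Pi\preceq I$, every $y\in\cY$ has $\|y\|\le1$. The choice of $M$ gives $|\cY|\tau\le\delta$.

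Let $\Pi'$ be the sum of $yy^*$ over the vectors that are not discarded, and let $B'=\Pi'A$. By Theorem \ref{thm:regularity} and the first case of Lemma \ref{lem:round},
\[
|\langle T,A-B'\rangle|\le\delta\|T\|\|A\|+|\cY|\tau\|T\|\|A\|\le2\delta\|A\|^2 .
\]
Therefore
\begin{align*}
\|A-T\|^2&=\|A\|^2-\|B'\|^2+\|T-B'\|^2-2\re\langle T,A-B'\rangle\\
&\ge\|A\|^2-\|B'\|^2-4\delta\|A\|^2 .
\end{align*}
From $0\preceq\Pi'\preceq I$ we get $(I-\Pi')^2\preceq I-\Pi'^2$, that is, $\|A-B'\|^2\le\|A\|^2-\|B'\|^2$. Hence $\|A-B'\|^2\le\|A-T\|^2+4\delta\|A\|^2$, and also $\|A-B'\|\le\|A\|$.

By the second case of Lemma \ref{lem:round}, the sum $\sum\langle y,A\rangle\wh y$ is within $\delta\|A\|$ of $B'$. Taking its real part does not increase the distance to the real tensor $A$. So
\[
\|A-B\|^2\le\big(\|A-B'\|+\delta\|A\|\big)^2\le\|A-T\|^2+7\delta\|A\|^2 .
\]
Now take the infimum over $T$. Finally, $M=O(k+\log^2(k/\eps))$, so $B$ is a sum of at most $|\cY|(M+1)^w(15M+1)\le K$ real product vectors.

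\medskip\noindent\textbf{Proof of Runtime.}
Every tensor in the recursion has the form $A[y]$ with $y\in\cH_{[t]}$ for some $t$. It lies in the span of $\phi_{t,1},\phi_{t,2},\dots$, and we store its at most $\rho$ coordinates. In \textsc{Split}, each $u_t$ then comes from the SVD of an $n\times\rho$ matrix.

For a block $J$, the projection onto the one-deviation space is a stack of $|J|$ matrices of size $n\times\rho$, one for each position $t$ of the deviation. The matrix for $t$ is obtained by projecting mode $t$ away from $u_t$ and multiplying by the cores of the later modes of $J$, each contracted with its own $u_{t'}$. One backward pass computes all of these products. The left singular vectors of the stack are exactly the lists $(h_t)$ of Definition \ref{def:tangent}.

One call therefore costs $O(qn\rho^3)$ per vector produced. By Lemma \ref{lem:split} there are $O(\theta^{-3})^w\le K$ calls and vectors in total. The coefficient $\langle y,A\rangle$ is the scalar reached at the end of the corresponding branch. Rounding costs $qnK$ more.
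\end{proof}

\subsection{The Regularity Decomposition}\label{sec:regularity}

One level of the recursion is described by the next lemma, which is the main technical step of the paper.

\begin{lemma}[Splitting]\label{lem:split}
Let $A\ne0$ and $0<\theta<1/2$. Then $\textsc{Split}(A,\theta)$ returns a product vector $y_0$ on all the modes, and a list $\cC$ of $O(\theta^{-3})$ tangent vectors, each on an initial interval of the modes. Put $Z=I-y_0y_0^*-\sum_{y\in\cC}\Pi_y$. Then:
\begin{enumerate}
\item[(a)] $Z\succeq0$. In particular, $\sum_{y\in\cC}\|X[y]\|^2\le\|X\|^2$ for every tensor $X$.
\item[(b)] $|\langle T,ZA\rangle|\le3\sqrt{k\theta}\,\|T\|\,\|A\|$ for every $k\ge1$ and $T\in\cL_k$.
\item[(c)] Suppose that for each $y\in\cC$ we are given a tensor $E_y$, on the same modes as $A[y]$, with $\|E_y\|_\sw\le\beta\|A[y]\|$. Then
\[
\Big\|\sum_{y\in\cC}y\otimes E_y\Big\|_\sw\le\sqrt{0.99}\;\beta\,\|A\| .
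\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:regularity}]
Each level multiplies the number of vectors by $O(\theta^{-3})$ and adds one tangent factor. This gives the size and the form of $\cY$. We prove the following by induction on $w$, for fixed $\theta$ and all tensors $A$: we have $\Pi\preceq I$, and $A-\Pi A=E+F$, where
\begin{equation}\label{eq:induct}
\|E\|_\sw\le0.99^{w/2}\|A\|,\qquad|\langle T,F\rangle|\le3w\sqrt{k\theta}\,\|T\|\,\|A\|\quad\text{for all }T\in\cL_k .
\end{equation}
If $w=0$ or $A=0$, take $E=A$ and $F=0$. Otherwise let $\Pi^y,E_y,F_y$ be the objects that belong to the recursive call on $A[y]$. Then
\[
\Pi=y_0y_0^*+\sum_{y\in\cC}yy^*\otimes\Pi^y\preceq I-Z\preceq I,
\]
and
\[
A-\Pi A=ZA+\sum_{y\in\cC}y\otimes(E_y+F_y).
\]
Put $E=\sum_yy\otimes E_y$ and $F=ZA+\sum_yy\otimes F_y$. Part (c) of Lemma \ref{lem:split} gives the bound on $E$. Since $T[y]\in\cL_k$, the inductive hypothesis, Cauchy--Schwarz and part (a) give
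\[
\sum_y|\langle T[y],F_y\rangle|\le3(w-1)\sqrt{k\theta}\sum_y\|T[y]\|\,\|A[y]\|\le3(w-1)\sqrt{k\theta}\,\|T\|\,\|A\| .
\]
Adding the bound of part (b) proves \eqref{eq:induct}.

By Proposition \ref{prop:swap} we conclude that
\[
|\langle T,A-\Pi A\rangle|\le\big(k^{1/4}e^{-w/200}+3w\sqrt{k\theta}\big)\|T\|\,\|A\| .
\]
Each term in parentheses is at most $\delta/2$.
\end{proof}

\subsection{Proof of Splitting Lemma \ref{lem:split}}

We number the modes of the current tensor $1,\dots,m$. The procedure is given in Algorithm \ref{alg:split}. The quantities $r,\sigma_j,e_j,\mu_j,V_j$ depend on the block $i$, and we suppress this index.

\begin{algorithm}[!ht]
\caption{Algorithm to split a tensor $A\neq 0$ on modes $1,\dots,m$}\label{alg:split}
\begin{algorithmic}[1]
\Procedure{Split}{$A,\theta$}
\State $\eta\gets\theta/10^5$, \ $G_0\gets A$, \ $a_0\gets\|A\|^2$
\For{$t=1,\dots,m$}\Comment{the default path}
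\State $u_t\gets$ a top left singular vector of $(G_{t-1})_{(\{t\})}$
\State $G_t\gets G_{t-1}[u_t]$, \ $a_t\gets\|G_t\|^2$
\EndFor
\State $s_0\gets0$, \ $c_1\gets1$, \ $i\gets1$, \ $\cC\gets\emptyset$
\While{$s_{i-1}<m$ and $a_{s_{i-1}}>\theta a_0$}
\State $s_i\gets$ the largest $t>s_{i-1}$ with $a_t\ge(1-\eta)a_{s_{i-1}}$, or $s_{i-1}+1$ if there is none
\State $J_i\gets(s_{i-1},s_i]$, \ $\Delta_i\gets a_{s_{i-1}}-a_{s_i}$, \ $e_0\gets u_{J_i}$, \ $\sigma_0\gets\sqrt{a_{s_i}}$
\State Project $G_{s_{i-1}}$ in the modes $J_i$ onto their one-deviation space, and unfold along $J_i$
\State $\sigma_1\ge\dots\ge\sigma_r\gets$ the singular values of this matrix that exceed $\sqrt{\theta\Delta_i}$
\State $e_1,\dots,e_r\gets$ the corresponding left singular vectors
\State $\mu_j\gets\sigma_j^2-\sigma_{j+1}^2+\sigma_{j+2}^2-\dots\pm\sigma_r^2$ for $j\in[r]$, \ $\mu_{r+1}\gets0$
\State $V_j\gets\sqrt{\mu_j}\,\big[\,e_{j-1}/\sigma_{j-1},\ e_j/\sigma_j\,\big]$ for $j\in[r]$\Comment{two columns}
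\State Add $y_{i,j,b}=\sqrt{c_i}\;u_{[s_{i-1}]}\otimes V_j\xi_b$ to $\cC$, for all $j\in[r]$ and $b\in[6]$
\State $\gamma_i\gets1-\mu_1/\sigma_0^2$, \ $c_{i+1}\gets\gamma_ic_i$, \ $i\gets i+1$
\EndWhile
\State \Return $y_0=\sqrt{c_i}\;u_{[m]}$ and $\cC$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\paragraph{The blocks.}
We have $a_0\ge a_1\ge\dots\ge a_m>0$. Let $p$ be the number of blocks. Each block is either a single mode or \emph{light}, meaning that $\Delta_i\le\eta a_{s_{i-1}}$. The choice of $s_i$ gives $a_{s_{i+1}}<(1-\eta)a_{s_{i-1}}$ for $i<p$. By the stopping rule, $p\le2\eta^{-1}\ln(1/\theta)+2$.

The one-deviation space is orthogonal to $e_0$, so $\sum_{j\ge1}\sigma_j^2\le\Delta_i$ and $r<1/\theta$. Hence $|\cC|\le6p/\theta=O(\theta^{-3})$. Each $y_{i,j,b}$ is a tangent vector with base $u_{[s_i]}$.

\begin{claim}\label{clm:block}
Fix a block with $r\ge1$, and put $f_j=G_{s_{i-1}}[e_j]/\sigma_j$ for $0\le j\le r$. Then $\sigma_1\le\sigma_0$, the $f_j$ are unit vectors, and $|\langle f_{j-1},f_j\rangle|\le1/200$ for all $j\in[r]$.
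\end{claim}

\begin{proof}
Write $J_i=(s,s']$. For a single mode, $\sigma_1\le\sigma_0$ because $u_{s'}$ is a top singular vector. For a light block, $\sigma_1^2\le\Delta_i\le\frac\eta{1-\eta}\sigma_0^2$. The vectors $f_1,\dots,f_r$ are orthonormal by the SVD, and $f_0=G_{s'}/\sigma_0$ is a unit vector. It remains to bound $\langle f_1,f_0\rangle$.

Write $e_1=\sum_tu_{(s,t)}\otimes h_t\otimes u_{(t,s']}$ with $\sum_t\|h_t\|^2=1$. Since $u_t$ is a singular vector and $h_t\perp u_t$, the tensor $G_{t-1}[h_t]$ is orthogonal to $G_t$ and has norm at most $\|h_t\|\sqrt{a_{t-1}-a_t}$. Therefore
\[
\sigma_0\sigma_1\langle f_1,f_0\rangle
=\sum_{t\in J_i}\big\langle G_{t-1}[h_t],\ u_{(t,s']}\otimes G_{s'}\big\rangle
=\sum_{t\in J_i}\big\langle G_{t-1}[h_t],\ u_{(t,s']}\otimes G_{s'}-G_t\big\rangle .
\]
For a single mode this is zero. In general, the second argument has squared norm $a_t-a_{s'}\le\Delta_i$, so the sum is at most $\Delta_i$ in absolute value by Cauchy--Schwarz. As $\sigma_1^2>\theta\Delta_i$, a light block has
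\[
|\langle f_1,f_0\rangle|^2\le\frac{\Delta_i}{\theta\sigma_0^2}\le\frac\eta{(1-\eta)\theta}\le\frac1{200^2}.\qedhere
\]
\end{proof}

The alternating sums satisfy $0\le\mu_j\le\sigma_j^2$ and $\mu_j+\mu_{j+1}=\sigma_j^2$ for $j\in[r]$. By Claim \ref{clm:block}, $\gamma_i\in[0,1]$, and so $c_i\in[0,1]$. Comparing the coefficients of each $e_je_j^*$ shows that
\begin{equation}\label{eq:kraus}
\gamma_i\,e_0e_0^*+\sum_{j=1}^rV_jV_j^*=\sum_{j=0}^re_je_j^* .
\end{equation}

\paragraph{Proof of (a).}
For a \emph{pattern} $X\subseteq[m]$, let $P_X$ act as $I-u_tu_t^*$ on the modes $t\in X$ and as $u_tu_t^*$ on the other modes. These are orthogonal projections that sum to $I$. For $1\le i\le p+1$, let $R_i$ be the sum of $P_X$ over the patterns disjoint from $[s_{i-1}]$. Then $Q_i=R_i-R_{i+1}$ collects the patterns whose smallest element lies in $J_i$, and $\|Q_iA\|^2=\Delta_i$.

Write $Q_i=Q_i'+Q_i''+N_i$ as a sum of three orthogonal projections. Here $N_i$ collects the patterns with at least two elements in $J_i$. The projection $Q_i'=\sum_{j\ge1}\Pi_{u_{[s_{i-1}]}\otimes e_j}$ is the part of the one-deviation space that the algorithm keeps, and $Q_i''$ is the rest of that space.

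By \eqref{eq:kraus} and $\sum_b\xi_b\xi_b^*=I$,
\[
\sum_{j,b}\Pi_{y_{i,j,b}}=c_iQ_i'+c_i(1-\gamma_i)R_{i+1}=c_iR_i-c_{i+1}R_{i+1}-c_i(Q_i''+N_i).
\]
Sum over $i$, and use $c_1R_1=I$ and $y_0y_0^*=c_{p+1}P_\emptyset$. We obtain
\begin{equation}\label{eq:Z}
Z=\sum_{i=1}^pc_iQ_i''+\sum_{i=1}^pc_iN_i+c_{p+1}(R_{p+1}-P_\emptyset)\succeq0 .
\end{equation}

\paragraph{Proof of (b).}
We show that each of the three terms in \eqref{eq:Z} contributes at most $\sqrt{k\theta}\,\|T\|\,\|A\|$.

\emph{Small singular values.} The unfolding of $Q_i''A$ along $[s_i]$ has operator norm at most $\sqrt{\theta\Delta_i}$. The operator $Q_i$ acts only on the modes in $[s_i]$, so the same unfolding of $Q_iT$ has rank at most $k$. By \eqref{eq:dual} and Cauchy--Schwarz,
\[
\sum_i|\langle T,Q_i''A\rangle|=\sum_i|\langle Q_iT,Q_i''A\rangle|\le\sqrt{k\theta}\sum_i\|Q_iT\|\sqrt{\Delta_i}\le\sqrt{k\theta}\,\|T\|\,\|A\| .
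\]

\emph{Two deviations in one block.} We have $N_i=0$ for a single mode, and $\|N_iA\|^2\le\Delta_i\le\eta\|A\|^2$ for a light block. For $S\subseteq[m]$, let $N_i^S$ be the sum of $P_X$ over those patterns of $N_i$ whose smallest element is in $S$ and whose second smallest element is not. For uniformly random $S$ we have $\E_SN_i^S=N_i/4$.

Every pattern $X$ of $N_i^S$ has both $\min(X\cap S)\in J_i$ and $\min(X\setminus S)\in J_i$. The first condition concerns only the modes in $S$, and the second only the other modes. So for different $i$, the matrices $(N_i^SA)_{(S)}$ have orthogonal column spaces and orthogonal row spaces. It follows that
\[
\Big\|\sum_ic_i(N_i^SA)_{(S)}\Big\|_\op\le\max_i\|N_iA\|\le\sqrt\eta\,\|A\| .
\]
Apply \eqref{eq:dual} for each $S$ and average. This gives
\[
\Big|\Big\langle T,\sum_ic_iN_iA\Big\rangle\Big|\le4\sqrt{k\eta}\,\|T\|\,\|A\|\le\sqrt{k\theta}\,\|T\|\,\|A\| .
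\]

\emph{The remaining modes.} If $s_p=m$, then $R_{p+1}=P_\emptyset$. Otherwise the stopping rule gives $\|(R_{p+1}-P_\emptyset)A\|^2\le a_{s_p}\le\theta\|A\|^2$.

\paragraph{Proof of (c).}
Write $E_{i,j,b}$ for the tensor attached to $y_{i,j,b}$. We have
\[
A[y_{i,j,b}]=\sqrt{c_i\mu_j}\,\big(\bar\xi_{b,1}f_{j-1}+\bar\xi_{b,2}f_j\big).
\]
By Claim \ref{clm:block}, its squared norm is at most $1.005\,c_i\mu_j/3$. Since $\sum_b\xi_b\xi_b^*=I$, the six squared norms sum to exactly $2c_i\mu_j$. Thus
\begin{equation}\label{eq:balanced}
6\max_b\|E_{i,j,b}\|_\sw^2\le1.005\,\beta^2\sum_b\|A[y_{i,j,b}]\|^2 .
\end{equation}

Define tensors $E^{(i)}$ on the modes after $s_{i-1}$ by $E^{(p+1)}=0$ and
\[
E^{(i)}=\sqrt{\gamma_i}\,e_0\otimes E^{(i+1)}+\sum_{j,b}V_j\xi_b\otimes E_{i,j,b}.
\]
Since $c_i=\gamma_1\cdots\gamma_{i-1}$, we have $E^{(1)}=\sum_{y\in\cC}y\otimes E_y$.

Apply Proposition \ref{prop:swap} with $J=J_i$ and $J'=(s_i,m]$. By \eqref{eq:kraus}, the matrix $[\sqrt{\gamma_i}\,e_0,V_1,\dots,V_r]$ has operator norm at most $1$. So for every value of the Gaussian vector,
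\begin{align*}
\Big\|\sqrt{\gamma_i}\,\wh E^{(i+1)}e_0+\sum_jV_j\sum_b\wh E_{i,j,b}\,\xi_b\Big\|^2
&\le|\wh E^{(i+1)}|^2+\sum_j\Big\|\sum_b\wh E_{i,j,b}\,\xi_b\Big\|^2\\
&\le|\wh E^{(i+1)}|^2+6\lambda\sum_j\Big(\frac16\sum_b|\wh E_{i,j,b}|^4\Big)^{1/2},
\end{align*}
where the second step is Lemma \ref{lem:six}. Take $L^2$ norms of both sides over the Gaussian vector. By Proposition \ref{prop:swap}, the triangle inequality, \eqref{eq:balanced} and $1.005\lambda<0.99$,
\begin{align*}
\|E^{(i)}\|_\sw^2&\le\|E^{(i+1)}\|_\sw^2+6\lambda\sum_j\max_b\|E_{i,j,b}\|_\sw^2\\
&\le\|E^{(i+1)}\|_\sw^2+0.99\,\beta^2\sum_{j,b}\|A[y_{i,j,b}]\|^2 .
\end{align*}
Summing over $i$ and using part (a) gives $\|E^{(1)}\|_\sw^2\le0.99\,\beta^2\|A\|^2$. This proves Lemma \ref{lem:split}. \qed

\subsection{Proof of Rounding Lemma \ref{lem:round}}\label{sec:round}

The real part of a complex product vector can have real rank growing with $q$, so we cannot simply take real parts. We show instead that a complex product vector is either close to a short combination of real ones, or nearly orthogonal to all real tensors of rank $k$.

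For unit vectors $x,x'\in\C^n$, the quantity $\sqrt{1-|\langle x,x'\rangle|^2}=\|xx^*-x'x'^*\|_\op$ satisfies the triangle inequality. Let $\nu(x)$ be its minimum over real unit vectors $x'$. For a product $v$ of unit vectors $v_t$, put $\nu(v)^2=\sum_t\nu(v_t)^2$.

After multiplying $x$ by a phase we may assume that $x^\top x\ge0$. Then $x=a+\ii b$ with real vectors $a\perp b$ and $\|a\|\ge\|b\|$. The minimum is attained at $x'=a/\|a\|$, so $\nu(x)=\|b\|$. In particular, $\nu(x)$ can be computed in time $O(n)$.

\begin{proposition}\label{prop:far}
If $v$ is a unit product vector and $T$ is real of rank at most $k$, then $|\langle v,T\rangle|\le2^{k/2}e^{-\nu(v)^2/4}\|T\|$.
\end{proposition}

\begin{proof}
We show that $|\langle v,T\rangle|^2\le2^k\prod_t(1-\nu(v_t)^2/2)\,\|T\|^2$ for all $k\ge0$, by induction on the order. This is clear for order $0$ and for $T=0$.

Otherwise choose a real orthonormal basis $a_1,\dots,a_n$ in which $a_1$ is parallel to the first factor of some non-zero term of $T$. Then $T[a_1]$ has rank at most $k$, and $T[a_j]$ has rank at most $k-1$ for $j\ge2$. Let $\pi=\sum_{j\ge2}|\langle v_1,a_j\rangle|^2$, so that $\pi\ge\nu(v_1)^2$. Expand $T=\sum_ja_j\otimes T[a_j]$ and apply the inductive hypothesis to each $T[a_j]$. Cauchy--Schwarz then gives
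\[
|\langle v,T\rangle|^2\le\Big((1-\pi)+\frac\pi2\Big)\,2^k\prod_{t\ge2}\big(1-\nu(v_t)^2/2\big)\sum_j\|T[a_j]\|^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:near}
If $v$ is a unit product vector with $\nu(v)^2\le9M$, then $v$ is within $4e^{-M/2}$ of an explicit complex combination of $15M+1$ real product vectors.
\end{proposition}

\begin{proof}
Up to a phase, $v=\Gamma(\ii)$, where $\Gamma(z)=\bigotimes_t(a_t+zb_t)=\sum_jz^j\Gamma_j$ and $a_t,b_t$ are as above. The $\Gamma_j$ are orthogonal. Moreover $\|\Gamma_j\|^2=\Pr[X=j]$, where $X$ is a sum of independent Bernoulli variables with means $\|b_t\|^2$. For $D=15M$,
\[
\sum_{j>D}\|\Gamma_j\|^2\le2^{-D}\,\E2^X\le2^{-15M}e^{9M}\le e^{-M}.
\]

Put $z_l=l/(D+1)^2$ for $0\le l\le D$, so that $\sum_lz_l<1/2$. Let $\wh v$ be the value at $\ii$ of the polynomial of degree at most $D$ that interpolates $\Gamma$ at these nodes. It is a combination of the real product vectors $\Gamma(z_l)$.

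Interpolation reproduces $z^j$ exactly for $j\le D$. For $j>D$, the divided difference formula shows that the error at $\ii$ is
\[
\prod_l(\ii-z_l)\cdot H_{j-D-1}(\ii,z_0,\dots,z_D),
\]
where $H_s$ is the complete homogeneous symmetric polynomial of degree $s$. The first factor has modulus at most $e^{1/2}<2$. The second has modulus at most $\prod_l(1-z_l)^{-1}\le2$. By orthogonality, $\|\Gamma(\ii)-\wh v\|^2\le16\sum_{j>D}\|\Gamma_j\|^2\le16e^{-M}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:round}]
If $y=0$ we discard it. Otherwise, first consider one unit tangent vector $x$, given by $\alpha,u_t,h_t$. Let $\Gamma(z)=\bigotimes_t(u_t+zh_t)=\sum_jz^j\Gamma_j$. The $\Gamma_j$ are orthogonal. Since $\sum_t\|h_t\|^2\le1$, we have $\|\Gamma_j\|^2\le1/j!$, and $\|\Gamma(z)\|^2\le e$ for $|z|=1$. Define
\[
\wt x=\alpha\Gamma(0)+\frac1M\sum_{z^M=1}z^{-1}\Gamma(z)=x+\Gamma_{M+1}+\Gamma_{2M+1}+\cdots .
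\]
Then $\|x-\wt x\|^2\le\sum_{j>M}1/j!\le2^{-M}$. Also $\wt x$ is a combination of $M+1$ unit product vectors whose coefficients have absolute sum at most $1+\sqrt e<3$.

Write $y$ as $\|y\|$ times a product of at most $w$ unit tangent vectors, and replace each factor $x$ by $\wt x$. The result $\wt y$ satisfies $\|y-\wt y\|\le3^w2^{-M/2}$. It is a combination of at most $(M+1)^w$ unit product vectors $v$, with coefficients of absolute sum at most $3^w$.

Let $u$ be the product of the bases of the factors of $y$. In each $v$, the vector $v_t$ is parallel to $u_t+zh_t$ for some $|z|\le1$, and so $\|v_tv_t^*-u_tu_t^*\|_\op\le\|h_t\|$. Over all modes, $\sum_t\|h_t\|^2\le w\le M$. Hence $|\nu(v)-\nu(u)|\le\sqrt M$.

If $\nu(u)>2\sqrt M$, we discard $y$. Every $v$ then has $\nu(v)^2>M$, and Proposition \ref{prop:far} gives
\[
|\langle y,T\rangle|\le3^w\big(2^{-M/2}+2^{k/2}e^{-M/4}\big)\|T\|\le\tau\|T\| .
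\]
Otherwise every $v$ has $\nu(v)^2\le9M$. We obtain $\wh y$ by replacing each $v$ as in Proposition \ref{prop:near}. The total error is at most $3^w(2^{-M/2}+4e^{-M/2})\le\tau$. All vectors and coefficients above are explicit, which gives the running time.
\end{proof}

\subsection{Relative Error}

\begin{corollary}\label{cor:rel}
In the setting of Theorem \ref{thm:tt}, suppose we are given $\alpha\ge1$ and a sum $B_0$ of $k'\ge0$ real product vectors with $\|A-B_0\|\le\alpha\OPT_k$. Let $K'=\exp(O(\log^2((k+k')\alpha/\eps)))$. In time $qn\rho^3K'$ one can compute a tensor $B$ of rank at most $K'$ with $\|A-B\|\le(1+\eps)\OPT_k$. In particular, one may take $B_0=0$ and any $\alpha\ge\|A\|/\OPT_k$.
\end{corollary}

\begin{proof}
The tensor $A-B_0$ is a tensor train of bond dimension at most $\rho+k'$. Its distance to the tensors of rank at most $k+k'$ is at most $\OPT_k$. Apply Theorem \ref{thm:tt} to it with parameters $k+k'$ and $\eps/\alpha^2$, and add $B_0$ to the output. The squared error is at most $(1+\eps)\OPT_k^2$.
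\end{proof}

\section{Low trank Approximation in Input Sparsity Time}\label{sec:sparse}

We now turn to a tensor given by its non-zero entries. We sketch it into a tensor train that has almost the same inner product with every low rank tensor, and then run Algorithm \ref{alg:main}.

\begin{theorem}[Main result, sparse input]\label{thm:sparse}
Given the non-zero entries of $A\in(\R^n)^{\otimes q}$, in time $O(q^2\nnz(A))+n\poly(q)K$ one can compute at most $K$ real product vectors whose sum $B$ satisfies $\|A-B\|^2\le\OPT_k^2+\eps\|A\|^2$ with probability $9/10$.
\end{theorem}

\begin{lemma}[Sketching to a tensor train]\label{lem:sketch}
Let $R\ge1$, $0<\delta<1$ and $s=\lceil q(20q\sqrt R/\delta)^4\rceil$. In time $O(q^2\nnz(A))+n\poly(s)$ one can compute a real tensor train $\wt A$ of bond dimension at most $s$ such that, with probability $9/10$, we have $\|\wt A\|\le2\|A\|$ and
\[
|\langle X,A-\wt A\rangle|\le\delta\,\|X\|\,\|A\|\qquad\text{for all }X\in\cL_R .
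\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Let $K_0$ be the rank bound of Theorem \ref{thm:tt} for parameters $k$ and $\eps/8$. Apply Lemma \ref{lem:sketch} with $R=K_0+k$ and $\delta=\eps/28$. Let $B$ be the output of Algorithm \ref{alg:main} on $\wt A$ with accuracy $\eps/8$. The running time is as stated.

Comparing $B$ with the zero tensor gives $\|\wt A-B\|\le2\|\wt A\|$, so $\|B\|\le3\|\wt A\|\le6\|A\|$. Let $T$ have rank at most $k$, and assume as before that $\|T\|\le\|A\|$. Then $T-B\in\cL_R$ and $\|T-B\|\le7\|A\|$. Hence
\begin{equation}\label{eq:transfer}
\begin{aligned}
\|A-B\|^2-\|A-T\|^2&=\|\wt A-B\|^2-\|\wt A-T\|^2+2\langle A-\wt A,\,T-B\rangle\\
&\le\frac\eps8\|\wt A\|^2+14\delta\|A\|^2\le\eps\|A\|^2 .
\end{aligned}
\end{equation}
Taking the infimum over $T$ finishes the proof.
\end{proof}

\subsection{Proof of Sketching Lemma \ref{lem:sketch}}

A count-sketch matrix has one non-zero entry in each column, with a uniformly random row and sign, chosen independently for different columns \cite{cw13}. We chain such matrices as in \cite{akk20,mwz24}. Let $\Phi_0=\mathbf e_1\in\R^{m\times1}$ and $\Phi_j=C_j(\Phi_{j-1}\otimes I_n)$, where the $C_j\in\R^{m\times mn}$ are independent count-sketches. We call $\Phi_j$ a \emph{chained sketch} with $m$ rows on $j$ modes. Each of its columns has one non-zero entry, which can be found in time $O(j+1)$.

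\begin{proposition}\label{prop:amp}
Let $\Phi$ be a chained sketch with $m\ge2q$ rows on at most $q$ modes. For fixed real matrices $X,Y$ we have $\E\|\Phi X\|^2=\|X\|^2$ and
\[
\E\|X^\top\Phi^\top\Phi Y-X^\top Y\|^2\le\frac{4q}m\,\|X\|^2\|Y\|^2 .
\]
\end{proposition}

\begin{proof}
For one count-sketch $C$, the matrix $C^\top C$ has unit diagonal. Its entries above the diagonal are uncorrelated, with mean $0$ and variance $1/m$. So for matrices $X',Y'$ of the same shape, $\langle CX',CY'\rangle$ has mean $\langle X',Y'\rangle$ and variance at most $\frac2m\|X'Y'^\top\|^2\le\frac2m\|X'\|^2\|Y'\|^2$.

For unit vectors $x,y$, put $x_j=(\Phi_j\otimes I)x$ and $y_j=(\Phi_j\otimes I)y$. By the above, $\langle x_j,y_j\rangle$ is a martingale, and both $\E\|x_j\|^4$ and $\E\|y_j\|^4$ are at most $(1+2/m)^j$. The final variance of the martingale is therefore at most
\[
\sum_{j=1}^q\frac2m(1+2/m)^{j-1}=(1+2/m)^q-1\le\frac{4q}m .
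\]
Sum over all pairs of columns of $X$ and $Y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sketch}]
For each $t\in[q]$ draw independent chained sketches: $\Phi^{(t)}$ with $s^2$ rows on the modes before $t$, and $\Psi^{(t)}$ with $s$ rows on the modes after $t$. Compute
\[
Y_t=(\Phi^{(t)}\otimes I_n)\,A_{([t])}\,\Psi^{(t)\top}\in\R^{s^2n\times s}.
\]
Starting from $U_0=1$, put
\[
\wt M_t=\big((\Phi^{(t)}U_{t-1})^\top\otimes I_n\big)Y_t,\qquad U_t=(U_{t-1}\otimes I_n)W_t .
\]
Here $W_t$ has between $1$ and $s$ orthonormal columns, whose span contains the columns of $\wt M_t$. Then $U_t$ also has orthonormal columns. The output is $\wt A=(U_{q-1}\otimes I_n)\wt M_q\mathbf e_1$, a tensor train with cores $W_1,\dots,W_{q-1}$ and $\wt M_q\mathbf e_1$.

\medskip\noindent\textbf{Proof of Correctness.}
Let $M_t=(U_{t-1}\otimes I_n)^\top A_{([t])}$, so that $\|M_t\|\le\|A\|$. The matrix $U_{t-1}$ is independent of $\Phi^{(t)}$ and $\Psi=\Psi^{(t)}$, and $\|U_{t-1}\|^2\le s$. Proposition \ref{prop:amp} gives
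\[
\E\|\wt M_t-M_t\Psi^\top\|^2\le\frac{4q}s\|A\|^2,\qquad
\E\|M_tM_t^\top-M_t\Psi^\top\Psi M_t^\top\|\le2\sqrt{\frac qs}\,\|A\|^2 .
\]
For the first bound we reshaped $A_{([t])}\Psi^\top$ so that its rows are indexed by the modes before $t$.

Put $\zeta_t=\|(I-W_tW_t^\top)M_t\|_\op$ for $t<q$, and $\zeta_q=\|M_q-\wt M_q\mathbf e_1\|$. A unit vector $z$ orthogonal to the columns of $W_t$ has $z^\top\wt M_t=0$, and so
\[
\|z^\top M_t\|^2\le\|M_tM_t^\top-M_t\Psi^\top\Psi M_t^\top\|+\|M_t\Psi^\top-\wt M_t\|^2 .
\]
Since $s\ge4q$, we get $\E\zeta_t^2\le4\sqrt{q/s}\,\|A\|^2$ for $t<q$. The same bound holds for $t=q$, because $\Psi^{(q)}=\mathbf e_1$. By Markov's inequality, with probability $9/10$,
\[
\sum_t\zeta_t\le20q(q/s)^{1/4}\|A\|\le\delta\|A\|/\sqrt R .
\]

Let $A^{(t)}=(U_tU_t^\top\otimes I)A$, so that $A^{(0)}=A$. For $t<q$, the unfolding of $A^{(t-1)}-A^{(t)}$ along $[t]$ is $(U_{t-1}\otimes I_n)(I-W_tW_t^\top)M_t$, which has operator norm $\zeta_t$. Also $\|A^{(q-1)}-\wt A\|=\zeta_q$. Applying \eqref{eq:dual} to each of these $q$ differences gives $|\langle X,A-\wt A\rangle|\le\sqrt R\,\|X\|\sum_t\zeta_t\le\delta\|X\|\|A\|$. Finally, $\|\wt A\|\le\|A^{(q-1)}\|+\zeta_q\le2\|A\|$.

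\medskip\noindent\textbf{Proof of Runtime.}
Each non-zero entry of $A$ changes one entry of each $Y_t$, which takes $O(q)$ time to locate. The matrices $U_t$ are never formed. Instead, we obtain $\Phi^{(t)}U_{t-1}$ from the recursion $\Phi_jU_j=C_j(\Phi_{j-1}U_{j-1}\otimes I_n)W_j$. This and all remaining steps take time $n\poly(s)$.
\end{proof}

\section{Kronecker Product Regression}

We view $x\in\R^{d_1\cdots d_q}$ and $b\in\R^{n_1\cdots n_q}$ as tensors of order $q$. Thus $\rank(x)\le k$ means that $x$ is a sum of at most $k$ Kronecker products of vectors.

\begin{theorem}[Kronecker product regression with many factors]\label{thm:reg}
Let $\mathcal A=A_1\otimes\cdots\otimes A_q$ with $A_i\in\R^{n_i\times d_i}$. In time $O(q^2\nnz(b))+K\poly(q)\sum_in_id_i^2$ one can compute $\wh x$ of rank at most $K$, in factored form, such that with probability $9/10$
\[
\|\mathcal A\wh x-b\|^2\le\inf_{\rank(x)\le k}\|\mathcal Ax-b\|^2+\eps\|b\|^2 .
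\]
\end{theorem}

\begin{proof}
We may assume that every $A_i$ is non-zero. Compute the compact SVDs $A_i=U_i\Sigma_iV_i^\top$, and let $U=\bigotimes_iU_i$, which has orthonormal columns. Sketch $b$ to a tensor train $\wt b$ with the same parameters as in the proof of Theorem \ref{thm:sparse}. Multiplying its $i$-th core by $U_i^\top$ gives a tensor train for $c=U^\top\wt b$.

Let $z$ be the output of Algorithm \ref{alg:main} on $c$ with accuracy $\eps/8$. Deleting padded coordinates increases neither its error nor its rank. We return $\wh x=(\bigotimes_iV_i\Sigma_i^{-1})z$, computed one rank-one term at a time. These steps fit within the stated time, and $\mathcal A\wh x=Uz$.

Let $x$ have rank at most $k$. After replacing $x$ by its best scalar multiple, we may assume that $\|\mathcal Ax\|\le\|b\|$. We have $\mathcal Ax=Uz'$, where $z'=(\bigotimes_i\Sigma_iV_i^\top)x$ also has rank at most $k$. By the Pythagorean theorem and Theorem \ref{thm:tt},
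\[
\|Uz-\wt b\|^2-\|Uz'-\wt b\|^2=\|z-c\|^2-\|z'-c\|^2\le\frac\eps8\|c\|^2\le\frac\eps8\|\wt b\|^2 .
\]
Moreover $Uz$ has rank at most $K_0$, and $\|Uz\|\le3\|c\|\le6\|b\|$. So the computation \eqref{eq:transfer} applies with $b$, $Uz$ and $Uz'$ in place of $A$, $B$ and $T$. It gives $\|\mathcal A\wh x-b\|^2\le\|\mathcal Ax-b\|^2+\eps\|b\|^2$.
\end{proof}

\begin{thebibliography}{MMWY22}

\bibitem[AKK+20]{akk20} T.~D. Ahle, M.~Kapralov, J.~B.~T. Knudsen, R.~Pagh, A.~Velingker, D.~P. Woodruff, and A.~Zandieh. Oblivious sketching of high-degree polynomial kernels. In \emph{SODA}, 2020.

\bibitem[BBK+25]{bbk25} A.~Bakshi, J.~Bostanci, W.~Kretschmer, Z.~Landau, J.~Li, A.~Liu, R.~O'Donnell, and E.~Tang. Learning the closest product state. In \emph{STOC}, 2025. arXiv:2411.04283.

\bibitem[BCV14]{bcv14} A.~Bhaskara, M.~Charikar, and A.~Vijayaraghavan. Uniqueness of tensor decompositions with applications to polynomial identifiability. In \emph{COLT}, 2014.

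\bibitem[BH13]{bh13} F.~G.~S.~L. Brand\~ao and A.~W. Harrow. Quantum de Finetti theorems under local measurements with applications. In \emph{STOC}, 2013.

\bibitem[BHN26]{bhn26} Z.~Bao, J.~Helsen, and T.~Nguyen. Fully tolerant product state testing and closest product state learning. arXiv:2610.01979, 2026.

\bibitem[Bin80]{bin80} D.~Bini. Relations between exact and approximate bilinear algorithms. Applications. \emph{Calcolo}, 17, 1980.

\bibitem[BLW15]{blw15} K.~Batselier, H.~Liu, and N.~Wong. A constructive algorithm for decomposing a tensor into a finite sum of orthonormal rank-1 terms. \emph{SIAM J. Matrix Anal. Appl.}, 36(3), 2015.

\bibitem[BM05]{bm05} G.~Beylkin and M.~J. Mohlenkamp. Algorithms for numerical analysis in high dimensions. \emph{SIAM J. Sci. Comput.}, 26(6), 2005.

\bibitem[BM26]{bm26} M.~Bernasconi and G.~Malavolta. Polynomial-time algorithms for nuclear tensor norms and multipartite quantum separability. arXiv:2610.03637, 2026.

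\bibitem[CC26]{cc26} C.~Cedillo Vayson de Pradenne and J.~Cotler. Proper agnostic learning of matrix product states and tree tensor networks. arXiv:2609.30148, 2026.

\bibitem[CW13]{cw13} K.~L. Clarkson and D.~P. Woodruff. Low rank approximation and regression in input sparsity time. In \emph{STOC}, 2013.

\bibitem[DJS+19]{djssw19} H.~Diao, R.~Jayaram, Z.~Song, W.~Sun, and D.~P. Woodruff. Optimal sketching for Kronecker product regression and low rank approximation. In \emph{NeurIPS}, 2019.

\bibitem[dSL08]{dsl08} V.~de~Silva and L.-H. Lim. Tensor rank and the ill-posedness of the best low-rank approximation problem. \emph{SIAM J. Matrix Anal. Appl.}, 30(3), 2008.

\bibitem[FFG22]{ffg22} M.~Fahrbach, G.~Fu, and M.~Ghadiri. Subquadratic Kronecker regression with applications to tensor decomposition. In \emph{NeurIPS}, 2022.

\bibitem[FK99]{fk99} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 19(2), 1999.

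\bibitem[FKKV05]{fkkv05} W.~Fernandez de~la~Vega, M.~Karpinski, R.~Kannan, and S.~Vempala. Tensor decomposition and approximation schemes for constraint satisfaction problems. In \emph{STOC}, 2005.

\bibitem[HL13]{hl13} C.~J. Hillar and L.-H. Lim. Most tensor problems are NP-hard. \emph{J. ACM}, 60(6), 2013.

\bibitem[HM13]{hm13} A.~W. Harrow and A.~Montanaro. Testing product states, quantum Merlin--Arthur games and tensor optimization. \emph{J. ACM}, 60(1), 2013.

\bibitem[KM93]{km93} E.~Kushilevitz and Y.~Mansour. Learning decision trees using the Fourier spectrum. \emph{SIAM J. Comput.}, 22(6), 1993.

\bibitem[KVV23]{kvv23} D.~Kressner, B.~Vandereycken, and R.~Voorhaar. Streaming tensor train approximation. \emph{SIAM J. Sci. Comput.}, 45(5), 2023.

\bibitem[MMWY22]{mmwy22} C.~Musco, C.~Musco, D.~P. Woodruff, and T.~Yasuda. Active linear regression for $\ell_p$ norms and beyond. In \emph{FOCS}, 2022.

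\bibitem[MWZ24]{mwz24} A.~V. Mahankali, D.~P. Woodruff, and Z.~Zhang. Near-linear time and fixed-parameter tractable algorithms for tensor decompositions. In \emph{ITCS}, 2024. arXiv:2207.07417.

\bibitem[Ose11]{ose11} I.~V. Oseledets. Tensor-train decomposition. \emph{SIAM J. Sci. Comput.}, 33(5), 2011.

\bibitem[SWZ19]{swz19} Z.~Song, D.~P. Woodruff, and P.~Zhong. Relative error tensor low rank approximation. In \emph{SODA}, 2019. arXiv:1704.08246.

\bibitem[VL00]{vl00} C.~F. Van~Loan. The ubiquitous Kronecker product. \emph{J. Comput. Appl. Math.}, 123, 2000.

\end{thebibliography}

\end{document}
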